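# Optimal Reductions from Straight Skeletons to Motorcycle Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the straight skeleton of a planar straight line graph with $n$ edges and $m$ connected components can be computed from its motorcycle graph in $O(n+m\log m)$ expected time. For simple polygons the reduction is therefore linear. The previous bounds were $O(n\log n)$ for simple polygons and $O(n\log n\log m)$ in general. We prove a matching lower bound, and we give a deterministic reduction that takes $O(n\log n)$ time for every $m$. Both reductions use linear space and allow degenerate input.

**Keywords:** straight skeletons, motorcycle graphs, random sampling, planar separators

## 1. Introduction

When the edges of a polygon move inward at unit speed, its vertices trace the straight skeleton [1]. The same wavefront defines a skeleton for any planar straight line graph (PSLG) [2]. The fastest published algorithms have two stages. The first computes the motorcycle graph [3], which records how reflex vertices obstruct one another. The second turns that graph into the skeleton.

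Bowers [4] performs the second stage in $O(n\log n)$ time for simple polygons. For a PSLG with $m$ components he needs $O(n\log n\log m)$ time and $O(n\log m)$ space. We determine the randomized complexity of this stage.

**Theorem 1.1 (Main Results).** *Let $G$ be a possibly degenerate PSLG with $n$ edges and $m$ components. Given the tracks of its motorcycle graph, the straight skeleton of $G$ can be computed*

*(a) by a Las Vegas algorithm in $O(n+m\log m)$ expected time and $O(n)$ expected space, hence in linear expected time for a simple polygon;*

*(b) deterministically in $O(n\log n)$ time and $O(n)$ space.*

*The time bound in (a) is optimal.*

For example, combining (a) with ray shooting [5] and the motorcycle algorithm of Vigneron and Yan [6] gives the skeleton of a non-degenerate simple polygon with $r$ reflex vertices in $O(n+r^{4/3+\varepsilon})$ expected time.

**Overview.** We treat the skeleton as a weighted Voronoi diagram of edges and tracks, and we build it from growing random samples. There are two obstacles.

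First, the diagram of a sample can have quadratic size, because a track may vanish and reappear many times. We show that every reappearance is caused by an *endpoint* of an edge or track. We therefore sample endpoints more densely than segments, and cut each track where it first vanishes.

Second, the new sample must be located in the old diagram without inspecting all of $G$. Here we use planar separators, which $G$ rarely crosses.

**Related Work.** Cheng and Vigneron [7] characterized the skeleton as a lower envelope of slabs and gave the first reduction. Huber and Held [8] extended the characterization to PSLGs and degenerate input. Besides [4], there is an $O(n\log n\log r)$ reduction for polygons with holes [9], and a randomized one whose cost depends on the depth of the motorcycle graph [10]. Linear time was known for the related medial axis of a simple polygon [11].

Our sampling analysis follows Clarkson and Shor [12], in the form given in [13]. Tracing a boundary through the diagram of a sample comes from the $O(n\log^* n)$ algorithms of [14–16]. Separators are central to linear-time triangulation [17–19], and they were used to split the diagram of a sample in [20]. Our cells are cut out by Kirkpatrick's spokes [21].

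## 2. Preliminary Terms

**Input.** The graph $G$ has no isolated vertices and comes with the cyclic order of edges at each vertex. We want the skeleton in some of its faces; for a polygon, in the interior.

Each reflex corner of these faces launches a motorcycle with the velocity of the corresponding wavefront vertex. The two edges of the corner are its *arms*. As usual, a vertex of degree one receives an edge of length zero and launches two motorcycles. A motorcycle stops on meeting $G$ or an earlier track. We are given the $O(n)$ tracks as a list, each with its arms and endpoints. We lift each point $p$ of a track to the height $t(p)$ at which the motorcycle reaches it. Lifted tracks have slope less than 1.

To keep faces bounded, we add to $G$ a surrounding square of symbolically large side $\Omega$. At the end we delete its faces and turn the skeleton edges that ended on them into rays. All diagrams are drawn in the concentric square $Q$ of side $2\Omega$.

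**The roof.** Let $h(x)$ be the time at which the wavefront reaches $x$, and put $h=0$ in the unwanted faces. The graph of $h$ is the *roof*. Each side of an edge is a separate *base edge*.

A base edge $e$ and the lifted tracks with arm $e$ form a chain in a plane of slope 1. The rays of steepest ascent from this chain sweep out $\operatorname{slab}(e)$. We use the following facts from [7, 8]; see also [4, §2].

- **(R1)** The roof is continuous and piecewise linear, with one face for each base edge. Tracks and edges of $G$ have pairwise disjoint relative interiors in the plane.
- **(R2)** Over the wanted faces, the roof is the lower envelope of the slabs. The face of $e$ is a simple polygon in $\operatorname{slab}(e)$. It is bounded by a connected part of the slab's boundary containing $e$, and by a chain of *ridges* (convex edges) that is monotone with respect to $e$.
- **(R3)** The *valleys*, which are the traces of the reflex wavefront vertices, are the parts of the lifted tracks on these face boundaries. Each is an initial segment of its track. It has positive length if the track starts on $G$.

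From any point of a face, a *descent segment* of slope 1 leads down to the base edge or to a valley.

**Sites.** A *site* is a lifted track, or an edge of $G$ of positive length with one end chosen as its start. For a closed segment or point $u$ on a site, put
$$f_u(x)=\min_{p\in u}\bigl(t(p)+|x-p|\bigr),$$
where distances are measured in projection. The minimizer is unique and is called the *foot* of $x$. We say that $u$ *covers* a lifted point $p$ if $f_u(p)\le t(p)$.

The function $h$ is 1-Lipschitz and no site dips below the roof, so $f_A\ge h$ for every site $A$. Descent segments show that $h=\min_A f_A$ in the wanted faces.

A closed segment is *stable* if it is an edge of $G$, or if it is an initial segment of a valley and a reflex wavefront vertex departs from each of its points. Every proper closed initial segment of a valley is stable.

**Lemma 2.1.** *For each stable segment $C$ there is $c>0$ such that $h(p)-h(q)\le(1-c)|p-q|$ for all $p\in C$ and $q\in Q$.*

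*Proof.* On an edge, $h(p)=0$ and the claim is clear. On a valley, the set $\{h>h(p)\}$ contains a sector at $p$ of angle greater than $\pi$. If $h(p)-h(q)=|p-q|>0$, then $h\le h(p)$ on the disk with center $q$ passing through $p$. That disk meets the sector, a contradiction.

So the ratio $(h(p)-h(q))/|p-q|$ is always below 1. The map $(p,q)\mapsto(p-q,\,h(p)-h(q))$ sends $C\times Q$ onto a finite union of polytopes. These generate closed cones, so the ratio attains its supremum. ∎

**Perturbation.** We perturb the sites, not the graph. Multiply all heights by $1+\alpha$, remove length $\beta$ from both ends of every site, and raise the $i$-th site by $i\gamma$. Here $1/\Omega\gg\alpha\gg\beta\gg\gamma>0$, meaning that each parameter is sufficiently small given the preceding ones. From now on, sites and stable segments are perturbed unless stated otherwise.

Call a point $x$ in the interior of a roof face or ridge *generic* if its one or two descent segments contain no endpoint of an unperturbed site or valley, and no track crosses a ridge at $x$. This excludes finitely many lines from each face and finitely many points from each ridge. The sites at the lower ends of the descent segments *support* $x$.

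**Lemma 2.2.** *For sufficiently small parameters:*

*(a) The sites have disjoint projections and slopes below 1. If $u$ and $v$ lie on different sites, then $f_u$ and $f_v$ agree on no open set.*

*(b) No point of a given stable segment is covered by another site.*

*(c) A generic point has a neighborhood, independent of the parameters, in which only its supporting sites attain $\min_A f_A$.*

*Proof.* (a) Trimming separates the projections. Each $f_u$ is made of planes and circular cones. Cones from different sites have different axes, and $\gamma$ separates parallel planes.

(b) Let $p$ lie on the stable segment and $q$ on another site. After scaling, Lemma 2.1 gives $t(q)+|p-q|-t(p)\ge c|p-q|/2$. After trimming, this margin is positive and independent of $\gamma$.

(c) In this part, $f$ and $t$ are unperturbed and $\tilde f$ is perturbed. A site $B$ with $f_B(x)>h(x)$ loses near $x$. So suppose that $B$ does not support $x$ and that $f_B(x)=h(x)$, with foot $q$.

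The roof rises at unit rate from $q$ to $x$. By Lemma 2.1, $q$ lies on a descent segment of $x$. By genericity, $q$ is interior to $B$ and strictly above the lower end $p$ of that segment. Since $B$ touches the roof at $q$ without crossing it, $B$ lies in the plane $\pi$ of the corresponding face.

Let $A$ be the supporting site through $p$. For $x'$ near $x$ there are $q'$ near $q$ and $p'$ near $p$ with
$$\tilde f_B(x')\ge\pi(x')+\alpha t(q'),\qquad \tilde f_A(x')\le\pi(x')+\alpha t(p')+O(n\gamma).$$
Since $t(q)>t(p)$, the site $B$ loses. ∎

**Assumptions.** We use a real RAM. Every geometric test below is a first-order statement of constant size about $O(1)$ sites. By quantifier elimination, its value for sufficiently small parameters can be found in constant time. Until Section 7 we assume that no two motorcycles collide, so every track starts on $G$.

We also use *recursive divisions* [22]. Given a planar graph with $N$ vertices and an exponentially increasing sequence $s_0,s_1,\dots$, with $s_0$ at least a suitable constant, nested divisions can be computed in $O(N)$ time. The $\ell$-th division covers the edges by $O(N/s_\ell+1)$ regions. Each region has at most $s_\ell$ vertices, of which $O(\sqrt{s_\ell})$ are *boundary vertices*, shared with other regions.

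## 3. Diagrams for subsets of the sites

**Systems.** An *element* is an endpoint of a site, or a *prefix*, meaning a closed initial segment of a site of positive length. A *system* $U$ is a list of elements with at most one prefix per site, subject to one condition: each prefix is either its whole site or ends at a point covered by an earlier element from another site.

A point of a site $A$ is *covered* if an element of $U$ from another site covers it. Let $A^U$ be $A$ cut at its first covered point. It is empty if the start is covered, and it is all of $A$ if no point is covered. By Lemma 2.2(b), $A^U$ contains every stable segment of $A$.

**Lemma 3.1.** *Let $y\in A$ be covered. Among the elements from other sites that minimize $f_v(y)$, let $v$ be the earliest. Then the foot of $y$ on $v$ is interior to $v$ or is an endpoint of the site of $v$.*

*Proof.* Otherwise the foot $q$ is covered by an earlier element $v'$, and $f_{v'}(y)\le f_v(y)$. The element $v'$ cannot lie on $A$. If it did, $A$ would gain at least the length of a path through $q$ between two of its points, although its slope is below 1. This contradicts the choice of $v$. ∎

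In particular, the end of $A^U$ is determined by two sites, so all elements have constant description.

**The diagram.** We say that $u$ *beats* $v$ at $x$ if $f_u(x)<f_v(x)$, or if $v$ is an endpoint contained in the prefix $u$. Outside finitely many curves, each point of $Q$ has an *owner* that beats all other elements.

The function $f_u$ rises at unit rate along the *rays* of $u$. There are two rays from each interior point and a fan of rays from each end. By the Lipschitz property, if $u$ beats $v$ at $x$, then it does so on the whole segment from $x$ to its foot.

For each pair $u,v$, fix a subdivision into $O(1)$ open arcs of the curve that separates their winning sets. We require that each arc avoid $u$ and $v$. We also require that it either lie on a ray or, for each of $u$ and $v$, sweep an interval of rays from one side or one fan. Treat the boundary of $Q$ in the same way, with the outside in the role of $v$.

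From these arcs, remove the closure of every open set on which a third element beats both $u$ and $v$. The remaining components are the *edges* of the diagram $V(U)$. For each edge that is not on a ray, the ray segments from $u$ to the edge sweep a closed *cell* owned by $u$, and likewise for $v$.

The cells tile $Q$. Each is a disk of constant description determined by at most four elements: $u$, $v$, and one element for each end of the edge. Two cells are *adjacent* if they share an arc of positive length. The adjacency graph is planar. We write $|V(U)|$ for the number of cells.

**Lemma 3.2 (Complexity).** *For a prefix $u\in U$, let $\nu(u)$ count the site endpoints that lie in an element of $U$ from another site and cover a point of $u$ other than its last. Then*
$$|V(U)|=O\Bigl(|U|+\sum_u\nu(u)\Bigr).$$

*Proof.* Let $I$ be a maximal covered interval of $u$ that contains neither end of $u$. On $u$, put $\varphi=\min_v f_v-t$, with $v$ ranging over the elements from other sites. Then $\varphi\le0$ on $I$ and $\varphi>0$ just outside $I$. Let $y$ be the last point of $I$ at which $\varphi$ attains its minimum over $I$, and take $v$ as in Lemma 3.1.

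Suppose that the foot of $y$ is interior to $v$. The projections of $u$ and $v$ are disjoint, so $f_v-t$ is affine along $u$ near $y$. It bounds $\varphi$ from above and equals $\varphi$ at the local minimum $y$. Hence it is constant near $y$, and so is $\varphi$. This contradicts the choice of $y$.

Thus a site endpoint counted by $\nu(u)$ covers $y$. An endpoint covers an interval of $u$, so it is charged by at most one $I$. Therefore $u$ has at most $\nu(u)+2$ maximal uncovered intervals.

Every connected region owned by $u$ contains such an interval, because it contains the feet of its points. An endpoint owns at most one region. Finally, a chain of edges separating the same two regions has only $O(1)$ breakpoints, namely the fixed ones. Euler's formula gives the bound. ∎

**Conflicts.** An element *conflicts* with a cell if it beats the owner on a nonempty open subset of the cell.

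**Lemma 3.3.** *Suppose that $A$ has no prefix in $U$. The cells that conflict with $A^U$ are connected in the adjacency graph. They include every cell that contains an uncovered point of $A^U$.*

*Proof.* The set where $A^U$ beats all of $U$ is open. It meets $A^U$ in the interval of uncovered points, and it contains the segment from each of its points to the foot. So it is connected, and it remains connected when the vertices of the diagram are removed. The conflicting cells are exactly those that meet it. ∎

**Lemma 3.4 (Recovering the skeleton).** *Suppose that every stable segment of positive length lies in a prefix in $U$. Then the skeleton can be read from $V(U)$ in $O(n+|V(U)|)$ time.*

*Proof.* Let $\gamma$, $\beta$ and $\alpha$ tend to zero, in this order. The limit of each cell can be computed in constant time.

By Lemma 2.2(c), a generic point of the face of $e$ is eventually owned by its supporting site, on the side belonging to $\operatorname{slab}(e)$. The cells on these sides therefore tile the faces in the limit, and all other cells have limits of area zero. Listing the cells with limits of positive area in order along the lower boundary of $\operatorname{slab}(e)$ gives the boundary of the face.

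By Lemma 2.2(c) again, a generic ridge point is a limit of points on an edge shared by cells of its two faces. This identifies the face across each ridge. The face across a valley or a side of a slab is known from the input. It remains to merge consecutive pieces of the same skeleton edge. ∎

## 4. Refining diagrams in linear expected time

**Procedure.** Choose one edge in each component of $G$ as its *anchor*. Give the anchors weight $w_A=n/m$ and all other sites weight 1. The analysis uses only that the weights are at least 1 and sum to $O(n)$, apart from one step concerning the anchors.

Fix a small constant $\delta>0$. Put
$$\lambda_0=n^{1/(1-\delta)},\qquad \lambda_{j+1}=\lambda_j^{1-\delta},$$
so that $\lambda_1=n$. Let $J$ be the first index with $\lambda_J\le4$.

The system $U_0$ consists of one edge. Write $A_j=A^{U_j}$; these prefixes shrink as $j$ grows. In round $j=1,\dots,J$, every site $A$ without a prefix in $U_{j-1}$ tosses two independent coins.

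1. With probability $\min(1,w_A/\lambda_{j+2})$, we append those endpoints of $A$ that lie in $A_{j-1}$, unless they are already present.
2. With probability $\min(1,w_A/\lambda_j)$, we append $A_{j-1}$.

The result is $U_j$. A site is *selected* if either coin succeeds. Round $J+1$ selects every remaining site $A$ and appends $A_J$.

**Correctness.** Every $U_j$ is a system, and $U_{J+1}$ satisfies the hypothesis of Lemma 3.4. It therefore suffices to construct each $V(U_{j+1})$ from $V(U_j)$.

**Lemma 4.1.** *For $j\le J$ we have $\mathbf E|V(U_j)|=O(n/\lambda_{j+2})$. This remains true if the probabilities of the second coins of round $j$ are halved.*

*Proof.* A site $B$ is selected in some round up to $j$ with probability $O(w_B/\lambda_{j+2})$. This bounds $\mathbf E|U_j|$. It remains to bound $\nu(A_{i-1})$ for the prefixes appended in rounds $i\le j$.

For $i\ge2$, call $B\ne A$ a *candidate* if it has no prefix in $U_{i-2}$ and an endpoint of $B$ lying in $B_{i-2}$ covers some point of $A$. Let $X$ consist of the candidates for which such an endpoint covers a point of $A_{i-1}$ other than its last. An endpoint counted by $\nu(A_{i-1})$ is absent from the elements of $U_{i-1}$, by the definition of $A_{i-1}$. So it belongs to a site of $X$ that is selected in round $i$ or later.

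Condition on $U_{i-2}$, and order the candidates by the first point of $A$ that these endpoints cover. If the first coin of a candidate succeeds in round $i-1$, then neither it nor any later candidate belongs to $X$. That coin has probability $p_B=\min(1,w_B/\lambda_{i+1})$. Hence
$$\mathbf E\,w(X)\le\sum_B w_B\prod_{B'\le B}(1-p_{B'})\le\lambda_{i+1}\sum_B p_B\prod_{B'<B}(1-p_{B'})\le\lambda_{i+1}.$$

The coins of rounds $i,\dots,j$ are independent of $X$ and of each other. So the prefixes of round $i$ contribute
$$O\Bigl(\frac n{\lambda_i}\cdot\frac{\lambda_{i+1}}{\lambda_{j+2}}\Bigr)=O\Bigl(\frac{n\,\lambda_i^{-\delta}}{\lambda_{j+2}}\Bigr)$$
to $\mathbf E\sum\nu$. For $i=1$, taking $X$ to be all sites gives $O(n/\lambda_{j+2})$. Since $\sum_i\lambda_i^{-\delta}=O(1)$, Lemma 3.2 finishes the proof. ∎

For a cell $\Delta$ of $V(U_j)$, let $k(\Delta)$ be the total weight of the sites $A$ that have no prefix in $U_j$ and for which $A_{j-1}$ conflicts with $\Delta$. For $j=0$, use the total weight of all sites.

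**Lemma 4.2.** *For $j\le J$ and fixed $q$, summing over adjacent pairs of cells of $V(U_j)$,*
$$\mathbf E\sum_{\Delta\sim\Delta'}\bigl(\lambda_j+k(\Delta)+k(\Delta')\bigr)^q=O\bigl(n\lambda_j^q/\lambda_{j+2}\bigr).$$

*Proof.* The case $j=0$ is immediate. Otherwise condition on $U_{j-1}$ and on the first coins of round $j$. Let $p_A$ be the probability of the second coin of $A$.

Label each cell with the elements that determine it, resolving any choice by a fixed order. Consider a labeled adjacent pair $\sigma$ that occurs with positive probability. Let $D$ be the set of at most eight new prefixes in its labels, and let $K$ be the set of possible new prefixes that conflict with one of its cells.

If $\sigma$ occurs, then all of $D$ and none of $K$ is chosen. Moreover, $\sigma$ still occurs after any new prefixes outside $D$ are deleted. Thus
$$\Pr[\sigma]=\theta\prod_{A\in D}p_A\prod_{A\in K}(1-p_A),$$
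where the conditional probability $\theta$ does not decrease when all the $p_A$ are halved.

Write $\Pr'$ for the halved experiment. We have $(1-p)/(1-p/2)\le e^{-p/2}$, and $p_A=w_A/\lambda_j$ on $K$. Therefore
$$\Pr[\sigma]\,e^{w(K)/(2\lambda_j)}\le2^8\,\Pr{}'[\sigma].$$
Sum over $\sigma$ and apply planarity and Lemma 4.1. ∎

**The tour.** Draw a circle of radius $\beta$ around each vertex of $G$. It passes through the ends of the sites that issue from that vertex. These ends are the nodes of a plane graph $Z$, whose arcs are the perturbed edges and the circular arcs between consecutive nodes.

The graph $Z$ has $m$ components and $O(n)$ arcs, and it contains the start of every site. In each component, fix a walk around a spanning tree, beginning at the start of the anchor.

We toss all coins in advance. For each site, we draw its first successful round by scanning the cumulative probabilities backward from round $J$, and then toss its later coins individually. The probabilities decay doubly exponentially, so this takes $O(w_A)$ expected time. One traversal of the walks then lists the selected sites of every round in walk order.

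**Lemma 4.3.** *A cell $\Delta$ of $V(U_j)$ meets $O(1+k(\Delta))$ arcs of $Z$.*

*Proof.* Points of edges and starts of tracks are never covered. If such a point lies in $\Delta$, then its site either contains the owner of $\Delta$ or is counted by $k(\Delta)$, by Lemma 3.3. This bounds the edges and nodes that meet $\Delta$.

Now suppose that $\Delta$ meets the circle around a vertex $v$.

- The owner's site issues from $v$ for at most two vertices $v$. Each of these circles meets $\Delta$ in $O(1)$ components, so all but $O(1)$ of its arcs that meet $\Delta$ have a node in $\Delta$.
- For any other $v$, the owner's function on the circle exceeds a positive number independent of $\beta$. The sites issuing from $v$ have functions of size $O(\beta)$ there. So all of them are counted by $k(\Delta)$, and they are as numerous as the arcs of the circle. ∎

**Lemma 4.4 (Locating the sample).** *The starts of the sites selected in round $j+1$ can be located in $V(U_j)$ in $O(n/\sqrt{\lambda_j})$ expected time, plus $O(\log n)$ for each component that has a selected site and whose anchor's start is not yet in an element of $U_j$.*

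*Proof.* Put $\lambda=\lambda_j$. A cell is the image of a square, whose coordinates are the ray and the fraction of the way along it. Join the center of this square to its corners and to all diagram vertices on its boundary. This cuts the cell into curved triangles of constant description, $O(1)$ for each adjacent cell. Let $N=O(|V(U_j)|)$ be the total number of triangles. Their adjacency graph has degree at most three.

Compute recursive divisions of this graph with $s_0=\Theta(\lambda^{12})$ and $s_{\ell+1}=s_\ell^2$, and assign each triangle to one lowest-level region containing it. This gives nested partitions of the triangles. A *part of rank $\ell$* has at most $s_\ell$ triangles, and only $O(N/\sqrt{s_\ell})$ sides are *cut at rank $\ell$*, meaning that they separate different such parts.

For each part of rank 0, build a point location structure [23] on its triangles. For each higher part, build one on the cut sides that bound its subparts. The total time is
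$$O\Bigl(N\log s_0+\sum_{\ell\ge1}\frac{N\log s_\ell}{\sqrt{s_{\ell-1}}}\Bigr)=O(N\log\lambda).$$

Process the queries in walk order. Test the parts that contain the previous query, in order of increasing rank, until one contains the new query. Then descend to its triangle. If the search stops at rank $\ell$, it costs $O(\log s_\ell)$. For the first query of a component, the anchor's start serves as the previous query. If that start is in an element of $U_j$, it is a known vertex of the diagram. Otherwise we search from the top in $O(\log n)$ time.

A search passes rank $\ell$ only if the walk from the previous query meets a side cut at rank $\ell$. Let $X_\ell$ be the number of incidences between arcs of $Z$ and such sides. Apply Lemma 4.3 and the inequality $x\le s_\ell^{1/4}+x^2s_\ell^{-1/4}$ to get
$$X_\ell=O\Bigl(s_\ell^{-1/4}\sum_\tau(1+k(\Delta_\tau))^2\Bigr).$$
Here $\tau$ ranges over all triangles and $\Delta_\tau$ is the cell containing $\tau$. By Lemma 4.2, the sum has expectation $O(n\lambda^2)$. Consequently
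$$\mathbf E\sum_\ell X_\ell\log s_{\ell+1}=O\Bigl(\frac{n\log\lambda}\lambda\Bigr).$$

The remaining cost is $O(\log\lambda)$ per triangle and per query. Their expected number is $O(n/\lambda_{j+3})$, and $\lambda_{j+3}\ge\lambda^{1-3\delta}$. ∎

**Lemma 4.5 (Updating the diagram).** *Given these locations, $V(U_{j+1})$ can be constructed in $O(n/\sqrt{\lambda_j})$ expected time.*

*Proof.* Follow each selected site $A$ from its start through the cells until its first covered point. We find the next cell by scanning neighbors, turning around a vertex when necessary. This computes $A_j$. A graph search then finds all cells that conflict with $A_j$. By Lemma 3.3, both steps inspect only conflicting cells and their neighbors.

Let $c(\Delta)$ be the number of selected sites found to conflict with $\Delta$. Within $\Delta$, the new owner is the old owner or an appended element of one of these sites. Compute the new ownership in $\Delta$ by brute force, and splice the results along the common boundary of each adjacent pair.

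Next erase the arcs with the same owner on both sides, and divide the remaining chains at the fixed breakpoints. Finally, add the ray segments that bound the new cells. This last step takes linear time: the boundary of a region meets its rays in order, and adjacencies across a prefix come from merging two ordered lists.

For an absolute constant $a\ge1$, the total time is
$$O\Bigl(\sum_{\Delta\sim\Delta'}(1+c(\Delta)+c(\Delta'))^a\Bigr).$$
Given $U_j$, the number $c(\Delta)$ is a sum of independent indicators with mean $O(k(\Delta)/\lambda_{j+3})$. This also holds in the last round, where $\lambda_{j+3}=O(1)$. Its $a$-th moment is $O((1+k(\Delta)/\lambda_{j+3})^a)$. By Lemma 4.2, the expected time is
$$O\Bigl(\frac n{\lambda_{j+2}}\Bigl(\frac{\lambda_j}{\lambda_{j+3}}\Bigr)^a\Bigr)=O\bigl(n\lambda_j^{-1+2\delta+3a\delta}\bigr).$$
Take $\delta=1/(10a)$. ∎

**Proof of Theorem 1.1(a).** The terms $n/\sqrt{\lambda_j}$ sum to $O(n)$. They also bound the space and the size of the final diagram.

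It remains to count the searches from the top. After any round $j\ge1$ with $\lambda_{j+2}\le n/m$, every anchor's start is in the system. The rounds with $\lambda_{j+2}>n/m$ select $O(m)$ sites in expectation altogether. The first round after them makes at most $m$ searches from the top, and later rounds make none. These searches cost $O(m\log n)=O(n+m\log m)$. Lemma 3.4 completes the algorithm. ∎

## 5. A deterministic reduction

**Tools.** A *$(1/\rho)$-approximation* of a set is a subset that gives the fraction of the set in every range with error at most $1/\rho$. We use two results in fixed dimension $d$.

- For $k$ points and $\rho^d\le k^{1-\Omega(1)}$, such an approximation for simplex ranges, of size $O(\rho^d)$, can be found deterministically in $O(k\log\rho)$ time [24].
- An arrangement of $\rho^{O(1)}$ hyperplanes supports point location in $O(\log\rho)$ time after $\rho^{O(1)}$ preprocessing [25].

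By linearization [26], both apply to conditions given by a fixed first-order formula. In particular, any function of $\rho^{O(1)}$ tests on a site can be tabulated and then looked up in $O(\log\rho)$ time.

Call two sites *neighbors* if they support the same generic ridge point.

**Lemma 5.1 (Subdivision).** *There is a constant $\varepsilon>0$ with the following property. Given a set $S$ of $k$ sites and $\rho=k^\varepsilon$, we can find in $O(k\log k)$ time subsets $S_i$ such that*
$$|S_i|=O(k/\sqrt\rho),\qquad \sum_i|S_i|\le k\bigl(1+O(\rho^{-1/5})\bigr),$$
*and any two neighbors in $S$ lie together in some $S_i$.*

*Proof.* We choose $\varepsilon$ so small that every quantity $\rho^{O(1)}$ below is at most $\sqrt k$.

*Choosing endpoints.* For a half-open initial segment $\sigma$ of a site, consider the range of other sites having an endpoint that covers a point of $\sigma$. Greedy hitting on an approximation finds $O(\rho\log\rho)$ sites that hit every such range of size greater than $k/\rho$. Let $P$ be the system of their endpoints, and compute every $A^P$ by lookup. For each $A$, at most $k/\rho$ other sites of $S$ have an endpoint covering a point of $A^P$ other than its last.

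*Choosing prefixes.* Compute a $(1/\rho)$-approximation $X$ of $S$ for these ranges and for the ranges "$A^P$ conflicts with a given cell." Put each member of $X$ into a set $R$ independently with probability $\min(1,C\rho\log\rho/|X|)$.

The conflict ranges cut out $\rho^{O(1)}$ subsets of $X$, and these can be enumerated. For a large constant $C$, the expected number of them that have at least $|X|/\rho$ members and miss $R$ is below $1/4$. Also $\mathbf E|R|=O(\rho\log\rho)$. Finally, consider the pairs $A,B\in R$ in which an endpoint of $B$ covers a point of $A^P$ other than its last. Each $A$ has at most $2|X|/\rho$ possible partners, so the expected number of these pairs is $O(\rho\log^2\rho)$.

The method of conditional expectations therefore finds, in $\rho^{O(1)}$ time, a set $R$ that hits all these large subsets and meets both size bounds up to constant factors.

Let $U$ consist of $P$ followed by the prefixes $A^P$ for $A\in R$. By Lemma 3.2, $V(U)$ has $N=O(\rho\log^2\rho)$ cells. No cell conflicts with a prefix in $U$. Hence each cell conflicts with at most $2k/\rho$ of the prefixes $A^P$, and so with at most $2k/\rho$ of the shorter prefixes $A^U$.

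*Distributing the sites.* Divide the adjacency graph into regions of size $s=\sqrt\rho$. For each region, let $S_i$ consist of $R$ and all $A\notin R$ for which $A^U$ conflicts with one of its cells. Each site finds $A^U$ and then its list of regions by two lookups. We have $|S_i|\le|R|+2sk/\rho=O(k/\sqrt\rho)$.

By Lemma 3.3, a site outside $R$ that lies in several $S_i$ conflicts with a boundary cell of each of those regions. Thus
$$\sum_i|S_i|\le k+O\Bigl(\frac N{\sqrt s}\cdot\frac k\rho\Bigr)+O(N|R|)=k\bigl(1+O(\rho^{-1/5})\bigr).$$

*Preserving neighbors.* Let $A$ and $B$ support a generic ridge point. Near it their feet lie in stable segments, so cutting does not change their functions. These functions are affine and cross along a line. By Lemma 2.2(c), all other sites lie above their minimum.

If neither site is in $R$, both beat all of $U$ near a point of that line, so they conflict with a common cell. If only $B$ is in $R$, then $A^U$ beats all of $U$ on one side of the line, so $A$ lies in some $S_i$, as does $B$. If both are in $R$, they lie in every $S_i$. ∎

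**Proof of Theorem 1.1(b).** Apply Lemma 5.1 recursively until the sets have constant size. Sizes decrease doubly exponentially along each branch, so the factors $1+O(\rho^{-1/5})$ have bounded product. Every level therefore has total size $O(n)$. Since $\log k$ falls by a constant factor per level, the total time is $O(n\log n)$, and the space is $O(n)$. The final sets give $O(n)$ pairs that include all pairs of neighbors.

Now return to the unperturbed sites. Each site carries two *strips*, namely its parts of the two slabs on which it lies. For every pair $A,B$ obtained, the points of a strip of $A$ lying strictly above a strip of $B$ form a convex set with $O(1)$ sides. In each strip, compute the lower envelope of these sets in the direction of ascent. For $d$ sets this takes $O(d\log d)$ time [27].

Over a base edge or valley, this envelope is the ridge chain of the face. Indeed, no point of the face lies strictly above a slab, whereas just beyond a generic ridge point the strip lies above that of the neighboring site. By (R2), we obtain the face of $e$ by following the lower boundary of its slab in both directions from $e$, until the boundary ends or the envelope comes down to it. Sorting matches the edges of adjacent faces. ∎

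## 6. A lower bound

The argument adapts the usual reduction from sorting for straight skeletons. It applies to real RAMs whose control flow and addresses depend on the real input only through sign tests.

**Theorem 6.1.** *For $n\ge4m$, computing the skeleton from the list of tracks takes $\Omega(n+m\log m)$ expected time. This holds even if each track names the object that it hits.*

*Proof.* Take a long rectangle of height 1. Place $m-1$ tiny axis-parallel square holes on its midline, ten units apart and well away from its ends, and list them in a uniformly random order. To reach $n$ edges, replace one short side by a convex chain.

All four motorcycles of each hole hit the long sides. So the combinatorial part of the input does not depend on the order. However, the face of the upper side meets the faces of the holes from left to right. There are thus $(m-1)!$ equally likely combinatorial outputs, and distinguishing them takes $\Omega(m\log m)$ sign tests on average, for any fixed random choices of the algorithm. Writing the output takes $\Omega(n)$ time. ∎

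## 7. Handling degeneracies

The perturbation already handles coplanar slabs and roof vertices of high degree. It remains to allow collisions between motorcycles.

**Launched tracks.** Suppose that several motorcycles reach a point at the same time and leave a sector larger than $\pi$. Huber and Held [8] launch one new motorcycle there. Facts (R1)–(R3) hold for the resulting graph, which we take as input.

The new motorcycle may prolong an old one, in which case we join the two tracks. Otherwise it takes one arm from each of two *parents*, which precede it on the boundaries of the two slabs. If its arms are collinear, it has unit speed and traces a common side of those slabs. Such tracks and their descendants carry no valleys, and we do not make them sites.

By (R2), if a launched track carries a valley, then both parents are valleys in full and hence are stable. Sections 2, 3 and 5 apply as written. In Section 4 we must still locate the starts of launched tracks, which are not on $Z$.

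**Routes.** A track starting on $G$ has depth 0. A launched track chooses a parent of least depth as its *predecessor*, and its depth is one greater. Distinct tracks have distinct parents. So the numbers $n_d$ of tracks of depth at least $d$ satisfy $2n_d\le n_{d-1}$.

The predecessor relation partitions the tracks into *routes* that start on $G$. Give weight $(3/2)^i$ to a track followed by $i$ others on its route. The total weight is $O(\sum_d n_d(3/2)^d)=O(n)$. The tracks after $B$ on its route have total weight at most $2w_B$.

Declare $A_j$ empty if any earlier track of its route has a point covered in $U_j$. The sets $A_j$ still shrink with $j$ and still contain all stable segments. Thus correctness and Lemmas 4.1–4.3 are unaffected.

**Following a route.** In round $j+1$, we locate the start of each route that contains a selected track. We then follow the route once, up to its last selected track or its first covered point. At a launch point $z$, we pass from the end of a track $B$ to the start of its successor along the circle of radius $\beta$ around $z$.

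We claim that every cell met on this circle either conflicts with $B$ or is owned by an element of a site with an endpoint at $z$. Consider any other owner. The cut end of a prefix owns no cell, so on its cell this owner has the function $f_C$ of a whole site or of an endpoint $C$.

Before perturbation, $f_C(z)-t(z)$ is either nonzero, or zero with a foot strictly lower than $z$. In the second case, scaling makes it negative. After perturbation, therefore, the difference between $f_C$ on the circle and the height of $B$'s end has absolute value much larger than $\beta$. It cannot be negative, because $B$'s end is uncovered. So $B$ beats this owner, which proves the claim.

It remains to bound the cost.

- A cell meets at most two circles at the ends of its owner's site, and each circle is followed at most once per round.
- A track with a prefix in $U_j$ is followed only through its own cells.
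- Any other track $B$ is followed only through cells that conflict with $B_j$, and with probability $O(w_B/\lambda_{j+3})$.

Given $U_j$, the extra expected time is therefore
$$O\Bigl(\sum_{\Delta\sim\Delta'}\Bigl(1+\frac{k(\Delta)+k(\Delta')}{\lambda_{j+3}}\Bigr)\Bigr),$$
which is within the bound of Lemma 4.5. This proves Theorem 1.1 for degenerate input.

## 8. Conclusion

Given the tracks, the skeleton costs $\Theta(n+m\log m)$ expected time. This is no more than the lower bound for computing it from scratch, so any remaining gap in the randomized complexity of straight skeletons lies in computing the motorcycle graph.

Two questions remain open here. The first is whether the optimal bound can be attained deterministically; our deterministic bound is $O(n\log n)$ even for simple polygons. The second is whether the term $m\log m$ disappears when the crash points are supplied in sorted order along every edge and track, a case that Theorem 6.1 does not cover.
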